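\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\qt}{\tilde{q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{case}{Case}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf
Remark \arabic{theorem}} }{}

\title{How can one Nottingham group sit inside another?}
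\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $U$ be an open subgroup of the Nottingham group over a finite
field $k$.  We show that a homomorphism from $U$ to the Nottingham
group over a finite field $\kt$ either has image of dimension zero
or is induced by a unique separable field embedding
$k((x))\ra\kt((x))$.  This determines the automorphism group and
the abstract commensurator of the Nottingham group over every
finite field, including the fields of characteristic 2 and 3.
\end{abstract}

Let $k$ be a finite field with $q$ elements and characteristic $p$.
Put $K=k((x))$ and $\Oc=k[[x]]$, and let $v$ be the $x$-adic
valuation.  We regard the Nottingham group $\N=\N(k)$ as the group
of $k$-automorphisms $g$ of $K$ with $gx\equiv x\pmod{x^2}$.  It is
normal in the profinite group $\Aut(K)$ of all continuous field
automorphisms.  An element $g\in\N$ has depth $D(g)=v(gx-x)-1$, and
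the elements of depth at least $n$ form an open normal subgroup
$\N_n$.  We measure a closed subgroup $H\le\N$ by
\begin{equation} \label{dim}
\dim H=\limsup_{t\ra\infty}\frac{\log|H:H\cap\N_t|}{t\log q}.
\end{equation}
The corresponding lower limit is the Hausdorff dimension of $H$
\cite{BS}.

Let $\kt$ be a second finite field of characteristic $p$, and define
$\qt$, $\Kt$, $\Ot$, $\Nt$ in the same way.  A continuous field
embedding $\theta:K\ra\Kt$ makes $\Kt$ a finite extension of
$\theta K$.  We call $\theta$ separable if this extension is
separable, which means that the derivative $(\theta x)'$ is nonzero.
Given $U\le\N$ and a homomorphism $\phi:U\ra\Nt$, we say that
$\theta$ induces $\phi$ if
\begin{equation}
\phi(g)\circ\theta=\theta\circ g\qquad\text{for all $g\in U$.}
\end{equation}
If $U$ is open then $\phi$ is automatically continuous
(Lemma~\ref{comm}), so its image is closed.  We prove the following
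rigidity theorem.

\begin{theorem} \label{main}
Let $U$ be an open subgroup of $\N$ and let $\phi:U\ra\Nt$ be a
homomorphism. \\
(a) If $\dim\phi(U)>0$ then $\phi$ is induced by a separable
embedding $\theta:K\ra\Kt$. \\
(b) If a separable embedding $\theta$ induces $\phi$ then $\theta$
is unique, $\phi$ is injective, and
\begin{equation}
\dim\phi(U)=\frac{1}{[\Kt:\theta K]}.
\end{equation}
Moreover, the upper limit defining $\dim\phi(U)$ is a limit. \\
(c) Every separable embedding $K\ra\Kt$ induces a homomorphism
$\N_n\ra\Nt$ for all large $n$.
\end{theorem}

The abstract commensurator of a profinite group consists of the
isomorphisms between its open subgroups, two of these being
identified if they agree on an open subgroup (see \cite{BEW}).
Klopsch \cite{klo} determined the automorphism group of $\N$ for
$p\ge5$.  Ershov \cite{ersh} determined the commensurator for
$q=p\ge5$, and deduced that in this case $\N$ is not an open subgroup
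of a topologically simple group.  As far as we know, the automorphism
problem has remained open in characteristics 2 and 3, and the
commensurator problem has remained open in those characteristics and
over nonprime fields.  The next corollary settles both problems for
every $q$.

\begin{cor} \label{cor}
(a) Every isomorphism from an open subgroup of $\N$ onto an open
subgroup of $\Nt$ is conjugation by a unique continuous field
isomorphism $K\ra\Kt$.  In particular, the abstract commensurator of
$\N$ is $\Aut(K)$. \\
(b) We have $\Aut(\N)=\Aut(K)$, and the outer automorphism group of
$\N$ is $k^{\times}\rtimes\Gal(k/\F_p)$.  Thus every automorphism of
$\N(\F_2)$ is inner. \\
(c) Let $G$ be a topological group which contains an open subgroup
$U$ of $\N$ as an open subgroup.  Then the inclusion $U\ra\Aut(K)$
extends to a continuous homomorphism $G\ra\Aut(K)$ with discrete
kernel.  Hence $G$ is not topologically simple.
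\end{cor}

\proof An open subgroup has dimension 1, so in (a) the embedding
given by Theorem~\ref{main} has degree 1.  Statement (b) follows
from (a) and the isomorphism
$\Aut(K)/\N\cong k^{\times}\rtimes\Gal(k/\F_p)$.  In (c),
conjugation by $g\in G$ is an isomorphism between two open subgroups
of $U$, so it is induced by a unique $\theta_g\in\Aut(K)$.  By
uniqueness, $g\mapsto\theta_g$ is a homomorphism which restricts to
the inclusion on $U$.  It is therefore continuous and has discrete
kernel.  For large $n$ the preimage of $\N_n$ is a proper open normal
subgroup of $G$. \qed \medskip

\begin{remark}
The hypothesis in Theorem~\ref{main}(a) cannot be dropped.  Camina
\cite{cam} proved that every countably based pro-$p$ group embeds in
$\N(\F_p)$.  This applies to $\N(\F_{p^2})$, although there is no
field embedding of $\F_{p^2}((x))$ in $\F_p((x))$.  For images which
are not open, Theorem~\ref{main}(a) appears to be new for every $q$.
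The copies of $\N$ coming from the subfields $k((x^s))$ with
$p\nmid s$ are well known; they occur among the index-subgroups
of \cite{BK}.
\end{remark} \medskip

Our starting point is an idea from Keating's work on $p$th powers
\cite{kea}.  To compare $(uf)^p$ with $f^p$, he observes that when
$u$ has large depth $n$, commutation with $f$ acts linearly on the
leading coefficients of $u$.  The resulting formulas are periodic in
$n$, which lets him move information from one depth to another.  We
use the same linearization, but keep more and more coefficients while
$n$ tends to infinity and converges in $\Z_p$.  In the limit $\phi$
yields an exactly equivariant additive map $\Phi$ between two
infinite-dimensional representations of $U$.  We then show that
$\Phi$, or a map derived from it, is semilinear over a field, and
this produces $\theta$.  We do not need to know in advance that
$\phi$ respects depth.  That matters most when $p=2$, where the
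representations are reducible. \medskip

From now on $U$ and $\phi$ are as in Theorem~\ref{main}.  We write
$O(t)$ for an element of valuation at least $t$, and $g'$ for the
derivative of the series $gx$.  Expanding in Hasse derivatives gives
\begin{equation} \label{taylor}
ga=a+(gx-x)a'+O(v(a)+2D(g))\qquad(g\in\N,\ a\in K).
\end{equation}
We dispose of the easier parts of the theorem first. \medskip

\noindent{\em Proof of Theorem~\ref{main}(b),(c): }
Let $\theta$ be separable, and put $z=\theta x$ and $e=v(z)$.
Suppose $\theta$ induces $\phi$.  Then $\phi$ is injective, and hence
is a homeomorphism onto its image.  For $g\not=1$ set $b=gx-x$ and
$\beta=\phi(g)x-x$.  We have $\theta(b)=\phi(g)z-z$, so
(\ref{taylor}) gives
\begin{equation} \label{ratio}
\theta(b)/\beta\longrightarrow z'\qquad\text{as $g\ra1$.}
\end{equation}
Thus $D(\phi(g))-eD(g)$ is bounded, and the index of
$\phi(U)\cap\Nt_t$ in $\phi(U)$ is $q^{t/e}$ up to a bounded factor.
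Since $[\Kt:\theta K]=e[\kt:k]$, the statements about dimension
follow.  Suppose a second separable embedding $\theta_1$ also induces
$\phi$.  Every sufficiently small $b\in K$ has the form $gx-x$ with
$g\in U$, so by (\ref{ratio}) the quotient $\theta(b)/\theta_1(b)$
has a nonzero limit as $b\ra0$.  Replacing $b$ by $ab$ we get
$\theta(a)=\theta_1(a)$ for all $a\in K^{\times}$.  This proves (b).

Now fix $N>v(z')+1$.  By Hensel's lemma,
$\beta\mapsto z(x+\beta)-z(x)$ is a bijection from $x^N\Ot$ onto
$z'x^N\Ot$.  So for $n$ large and $g\in\N_n$ there is a unique
$\tilde{g}\in\Nt_{N-1}$ with $\tilde{g}z=\theta(gx)$.  By continuity
$\tilde{g}\circ\theta=\theta\circ g$, and by uniqueness
$g\mapsto\tilde{g}$ is a homomorphism.  This proves (c). \qed \medskip

We now describe the representations needed for
Theorem~\ref{main}(a).  Let $E$ be a field of Laurent series in a
variable $y$ over a finite field of characteristic $p$, and suppose
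$U$ acts continuously on $E$ through the Nottingham group of $E$.
A {\em $U$-line} over $E$ is a one-dimensional $E$-vector space $L$
with a continuous semilinear action of $U$.  After choosing a basis
we identify $L$ with $E$ and write the action as $g*w=c(g)g(w)$.  We
have $c(g)\equiv1\pmod{y}$, because the leading term of $c(g)$ is a
continuous homomorphism from the pro-$p$ group $U$ to the product of
$\Z$ with a finite group of order prime to $p$.

When we work in a $U$-line, $v$ and $O(\cdot)$ refer to the $y$-adic
valuation, $\Oc_E$ is the valuation ring, $\partial=d/dy$, and
$(g-1)w$ means $g*w-w$.  Set
\begin{equation}
\beta(g)=gy-y,\qquad\gamma(g)=c(g)-1,\qquad
\delta(g)=\min\{v(\beta(g))-1,\,v(\gamma(g))\}.
\end{equation}
Then $\delta(g)\ge1$, and $\delta(g)\ra\infty$ as $g\ra1$.  It
follows from (\ref{taylor}) that
\begin{equation} \label{first}
(g-1)w=\beta(g)\,\partial w+\gamma(g)w+O(v(w)+2\delta(g)).
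\end{equation}
In particular,
\begin{equation} \label{raise}
v((g-1)w)\ge v(w)+\delta(g)\ge v(w)+1.
\end{equation}
The following lemma shows how the action of $U$ detects the
subfield $E^p$.

\begin{lemma} \label{wronski}
Let $L$ be a $U$-line over $E$ and let $w_1,w_2\in L$.  Suppose there
is a sequence $g_n\ra1$ in $U$ with $\delta(g_n)<\infty$ such that
$v((g_n-1)w_i)-\delta(g_n)\ra\infty$ for $i=1,2$.  Then $w_1$ and
$w_2$ are linearly dependent over $E^p$.
\end{lemma}

\proof By (\ref{first}) we have
$v(\beta(g_n)\partial w_i+\gamma(g_n)w_i)-\delta(g_n)\ra\infty$ for
$i=1,2$.  If $w_1\partial w_2-w_2\partial w_1\not=0$ then Cramer's
rule shows that $v(\beta(g_n))-\delta(g_n)$ and
$v(\gamma(g_n))-\delta(g_n)$ both tend to infinity.  This contradicts
the definition of $\delta$.  So the Wronskian vanishes, and the lemma
follows because $\ker\partial=E^p$. \qed \medskip

For $\nu\in\Z_p$ let $V_{\nu}$ be the $U$-line over $K$ with
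\begin{equation}
c(g)=(gx/x)^{\nu}/g'.
\end{equation}
One may think of $V_{\nu}$ as the space of vector fields
$x^{\nu}w\,d/dx$.  We define $\Vt_{\nu}$ over $\Kt$ by the same
formula, with $U$ acting through $\phi$.

Suppose $p=2$ and $4\mid\nu$.  Then $g'$ lies in the field $K^2$ of
squares, and $(gx/x)^{\nu}\in K^4$.  We get three further $U$-lines,
all over $E=K^2$ with $y=x^2$:
\begin{equation}
S_{\nu}^{\pm}:\quad c(g)=(gx/x)^{\nu}(g')^{\pm1},
\qquad\qquad Q_{\nu}:\quad c(g)=(gx/x)^{\nu}.
\end{equation}
The chain rule and the formula $\partial(gy)=(g')^2$ give
$U$-equivariant exact sequences of additive groups
\begin{align}
&0\ra S_{\nu}^-\ra V_{\nu}\ra Q_{\nu}\ra0,
&&w\mapsto w', \label{seq1} \\
&0\ra K^4\ra Q_{\nu}\ra S_{\nu/2}^+\ra0,
&&w\mapsto(\partial w)^{1/2}. \label{seq2}
\end{align}
In each case the first map is the inclusion and the second is shown
on the right.  We use (\ref{seq2}) only when $8\mid\nu$.

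Let $I$ be the augmentation ideal of $\F_p[U]$.  Say that a nonzero
vector $w$ in a $U$-line is {\em $C$-regular} if the closure of $Iw$
contains $y^{v(w)+C}\Oc_E$.  By successive approximation, this holds
if every nonzero monomial of degree at least $v(w)+C$ is the leading
term of an element of $Iw$.

\begin{lemma} \label{lines}
There is a constant $C_0$, depending only on $U$, with the following
properties. \\
(a) Let $L=V_{\nu}$ with $p$ odd and $p\mid\nu$, or let
$L=S_{\nu}^{\pm}$ with $p=2$ and $4\mid\nu$.  Then every nonzero
$w\in L$ is $C_0$-regular.  Furthermore, for each such $w$ there are
elements $g\not=1$ of $U$, arbitrarily close to 1, such that
\begin{equation} \label{kill}
\beta(g)\,\partial w+\gamma(g)w=O(v(w)+2\delta(g)).
\end{equation}
(b) Let $L=Q_{\nu}$ with $p=2$ and $4\mid\nu$.  Then
$v(\beta(g))=D(g)+1$ and
\begin{equation} \label{Qfirst}
(g-1)w=\beta(g)\,\partial w+O(v(w)+2D(g)).
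\end{equation}
Every $w\in L$ of odd valuation is $C_0$-regular.
\end{lemma}

\proof Choose $r_0\ge1$ with $\N_{r_0}\subset U$, and write $gx=x+b$.

Let $p$ be odd and $L=V_{\nu}$.  Then $\beta(g)=b$,
$\gamma(g)=-b'+O(2D(g))$, and $\delta(g)=D(g)$.  If $w$ has leading
term $w_sx^s$ and $b=ax^{r+1}$ then (\ref{first}) gives
\begin{equation} \label{lead}
(g-1)w=(s-r-1)aw_sx^{s+r}+O(s+r+1).
\end{equation}
Given $t\ge2r_0+2$, choose $r\in\{r_0,r_0+1,r_0+2\}$ so that $s-r-1$
and $s+2r-t-1$ are both prime to $p$.  Applying (\ref{lead}) first
with depth $r$ and then with depth $t-r$, we obtain any prescribed
leading term of degree $s+t$.  So $w$ is $(2r_0+2)$-regular.  To get
(\ref{kill}) take $b=x^{pn}w$ with $n$ large, since then $bw'-b'w=0$.

Now let $p=2$ and $E=K^2$.  In $S_{\nu}^{\pm}$ and $Q_{\nu}$ we have
$\beta(g)=b^2$, which has $y$-adic valuation $D(g)+1$.  Since
$4\mid\nu$ we also have $(gx/x)^{\nu}=1+O(2D(g))$.  This proves
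(\ref{Qfirst}).  If $v(w)$ is odd then $v(\partial w)=v(w)-1$.  As
$b^2$ can be any element of $E$ of valuation greater than $r_0$, it
follows that $w$ is $r_0$-regular in $Q_{\nu}$.

Finally, let $L=S_{\nu}^{\pm}$.  Take $b=xz$ with $z\in E$ and
$v(z)=t\ge r_0$.  Then $c(g)=(1+z)^{\nu\pm1}$ and $\beta(g)=yz^2$, so
$(g-1)w=zw+O(v(w)+2t)$.  Hence $w$ is $r_0$-regular.  To get
(\ref{kill}) take $b=y^n+xy^{2n}\,\partial w/w$ with $n$ large.  Then
$D(g)=2n-1$ and
\begin{equation}
\beta(g)=y^{2n}+O(4n-1),\qquad
\gamma(g)=y^{2n}\,\partial w/w+O(4n-2).
\end{equation}
Thus $\delta(g)=2n-1$, and the two main terms in (\ref{kill})
cancel. \qed \medskip

The link between $V_{\nu}$ and the group $\N$ is the following form
of the linearization in \cite{kea}.

\begin{lemma} \label{section}
Let $1\le m\le n$.  The map $h\mapsto(hx-x)/x^{n+1}$ induces an
isomorphism $\N_n/\N_{n+m}\ra\Oc/x^m\Oc$.  It carries conjugation by
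$g\in U$ to the action of $g$ on $V_{n+1}$.  This action on
$\Oc/x^m\Oc$ depends only on the residue of $n$ modulo $p^j$, where
$p^j$ is any power of $p$ with $p^j\ge m$.
\end{lemma}

\proof Put $\tau(h)=hx-x$.  For $h,h_1\in\N_n$ it follows from
(\ref{taylor}) that, modulo $x^{2n+1}$,
\begin{align}
\tau(hh_1)&=\tau(h)+h(\tau(h_1))\equiv\tau(h)+\tau(h_1), \\
\tau(ghg^{-1})&=g\bigl(h(g^{-1}x)-g^{-1}x\bigr)
\equiv g(\tau(h))/g'. \label{conj}
\end{align}
Dividing by $x^{n+1}$ gives the first two statements.  The last one
holds because $(gx/x)^{p^j}\equiv1\pmod{x^{p^j}}$. \qed \medskip

The next lemma expresses the known fact that $\N$ has finite width
(see \cite{heg} for $p=2$).  We give a proof since we need it for
every open subgroup and every $q$.

\begin{lemma} \label{comm}
There is a constant $C$ such that $\N_{n+C}$ lies in the closure of
$[\N_n,U]$ for all large $n$.  Consequently $\phi$ is continuous.
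\end{lemma}

\proof Let $J_t$ be the closure of $I\cdot x^t\Oc$ in $V_0$.  We
claim that there is $C$ such that $x^{t+C}\Oc\subset J_t$ for all
$t$.  For odd $p$ this follows from Lemma~\ref{lines}(a).  For $p=2$
we apply Lemma~\ref{lines} to the two ends of (\ref{seq1}).  We get
$C_1$ such that, for all $t$, each element of $K^2\cap x^{t+C_1}\Oc$
both lies in $J_t$ and is the derivative of an element of $J_t$.  Let
$u\in x^{t+2C_1+1}\Oc$.  Then $u'=u_1'$ for some $u_1\in J_{t+C_1}$,
and $u-u_1\in K^2\cap x^{t+C_1}\Oc$.  Hence $u\in J_t$, and the claim
holds.

Let $n$ be large and $j\ge n+C$.  By (\ref{conj}), the map $\tau$
identifies $\N_{j-C}/\N_{j+1}$ with the subquotient
$x^{j-C+1}\Oc/x^{j+2}\Oc$ of $V_0$.  The claim now gives
$\N_j\subset[\N_n,U]\,\N_{j+1}$, and the first statement follows by
iteration.  It implies that the Frattini subgroup of $U$ is open, so
$U$ is finitely generated.  By a theorem of Serre, every subgroup of
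finite index in a finitely generated pro-$p$ group is open
\cite[Ch.\,1]{DDMS}.  Therefore $\phi$ is continuous. \qed \medskip

We can now pass to the limit.

\begin{prop} \label{limit}
Suppose $\dim\phi(U)>0$.  Then there are $\nu\in p^3\Z_p$,
$\tilde{\nu}\in\Z_p$, and a continuous additive $U$-equivariant map
\begin{equation}
\Phi:\Oc\longrightarrow\Ot,\qquad\text{where $\Oc\subset V_{\nu}$
and $\Ot\subset\Vt_{\tilde{\nu}}$.}
\end{equation}
Furthermore, there is an integer $B\ge1$ such that for all $m\ge1$
the image of $\Phi(\Oc)$ in $\Ot/x^{Bm}\Ot$ has at least $p^m$
elements.
\end{prop}

\proof We may assume that the constant $C$ in Lemma~\ref{comm} is a
positive multiple of $p^3$.  For large $i$ put $H_i=\N_{iC-1}$, and
let $a_i$ be the least depth of an element of $\phi(H_i)$.  It is
finite because $\phi(U)$ is infinite.  Since
$[\Nt_a,\Nt]\subset\Nt_{a+1}$, Lemma~\ref{comm} gives
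\begin{equation} \label{incr}
a_{i+1}\ge a_i+1.
\end{equation}
If $a_{i-1}<t\le a_i$ then $\phi(U)\cap\Nt_t$ has index at most
$q^{iC}$ in $\phi(U)$.  So $a_i/i\ra\infty$ would imply
$\dim\phi(U)=0$.  Hence there is an integer $B>\liminf a_i/i$, and
the sequence $b_i=a_i-Bi$ is not bounded below.

We claim that for every $j$ there are arbitrarily large $i$ such that
\begin{equation} \label{slow}
a_{i+l}-a_i\le Bl\qquad\text{for $0\le l\le j$.}
\end{equation}
Otherwise, from every large index we could increase $b_i$ by moving
forward at most $j$ steps.  Since $b_{i+1}>b_i-B$, the sequence $b_i$
would then be bounded below.  This proves the claim.  Choose indices
$i_j\ra\infty$ such that (\ref{slow}) holds with $i=i_j$.

Fix $m$ and let $i$ be large.  By (\ref{incr}), $\phi$ induces a
homomorphism
\begin{equation}
H_i/H_{i+m}\longrightarrow\Nt_{a_i}/\Nt_{a_i+m}
\end{equation}
which is compatible with conjugation by $U$.  Lemma~\ref{section}
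converts this into an additive map
$\Phi_{i,m}:\Oc/x^{Cm}\Oc\ra\Ot/x^m\Ot$ which is equivariant for the
actions coming from $V_{iC}$ and $\Vt_{a_i+1}$.  For fixed $i$ these
maps are compatible as $m$ varies.  For fixed $m$ there are only
finitely many possible maps.  So we may pass to a subsequence of the
$i_j$ along which $iC\ra\nu$ and $a_i+1\ra\tilde{\nu}$ in $\Z_p$, and
along which $\Phi_{i,m}$ is eventually constant for each $m$.  The
eventual values define a continuous additive map $\Phi$.  It is
equivariant by the last statement of Lemma~\ref{section}.

Finally, let $i=i_j$ with $j$ large.  By (\ref{incr}) and
(\ref{slow}), the image of $\Phi_{i,Bm}$ contains elements with the
$m$ distinct valuations $a_{i+l}-a_i<Bm$, where $0\le l<m$.  So this
image has at least $p^m$ elements. \qed \medskip

It remains to recover a field embedding from $\Phi$.  The key step is
that an equivariant map preserves the property of one vector being
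much smaller than a regular vector.

\begin{lemma} \label{transport}
Let $L$ be a $U$-line over $E$ in which every vector of odd valuation
is $C_0$-regular, and let $M=y^N\Oc_E\subset L$.  Let $\Lt$ be a
$U$-line over $\Et$, and let $\Psi:M\ra\Lt$ be a continuous additive
equivariant map whose kernel is not open.  Suppose $w_0,w_1,w_2\in M$
and $g_n\ra1$ are such that each $u_n=(g_n-1)w_0$ is $C_0$-regular
and
\begin{equation} \label{small}
v((g_n-1)w_i)-v(u_n)\ra\infty\qquad(i=1,2).
\end{equation}
Then $\Psi w_1$ and $\Psi w_2$ are linearly dependent over $\Et^p$.
\end{lemma}

\proof For $t\ge N$ let $\mu(t)$ be the least valuation of an element
of $\Psi(y^t\Oc_E)$.  It is finite since $\ker\Psi$ is not open, and
it is nondecreasing in $t$.  If $u\in M$ is $C_0$-regular then
$\Psi(y^{v(u)+C_0}\Oc_E)$ lies in the closure of $I\,\Psi u$.  So by
(\ref{raise}) we have
\begin{equation} \label{mu}
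\mu(v(u)+C_0)\ge v(\Psi u)+1.
\end{equation}
In particular $\Psi u\not=0$.  Taking $u$ of valuation $t$ or $t+1$,
whichever is odd, we get $\mu(t+C_0+1)\ge\mu(t)+1$.  Combining this
with (\ref{small}), and with (\ref{mu}) for $u=u_n$, we find
\begin{equation}
v((g_n-1)\Psi w_i)-v(\Psi u_n)\ra\infty\qquad(i=1,2).
\end{equation}
Let $\tilde{\delta}$ be the function $\delta$ of the line $\Lt$.  The
vector $\Psi u_n=(g_n-1)\Psi w_0$ is nonzero, and by (\ref{raise})
its valuation is at least $v(\Psi w_0)+\tilde{\delta}(g_n)$.  Hence
$\tilde{\delta}(g_n)$ is finite, and Lemma~\ref{wronski} applies to
$\Psi w_1$ and $\Psi w_2$. \qed

\begin{prop} \label{field}
Let $L$ be one of the $U$-lines in Lemma~\ref{lines}(a), and let
$M=y^N\Oc_E\subset L$.  Let $\Lt$ be a $U$-line over a field
$\Et=\Kt^{p^j}$ on which $U$ acts through $\phi$.  Suppose there is a
continuous additive equivariant map $\Psi:M\ra\Lt$ whose kernel is
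not open.  Then $\phi$ is induced by a separable embedding.
\end{prop}

\proof Every nonzero vector of $L$ is $C_0$-regular, so $\Psi$ is
injective.  The quotients of nonzero elements of the infinite set
$\Psi(M)$ cannot all lie in $\kt=\bigcap_l\Et^{p^l}$.  Let $l$ be
maximal such that they all lie in $\Et^{p^l}$.  The span of $\Psi(M)$
over $\Et^{p^l}$ is a $U$-line, and we replace $\Lt$ by it.  We may
therefore assume that $\Psi(M)$ contains two vectors which are
linearly independent over $\Et^p$.

Let $A=\{a^p:a\in\Oc_E\}$, and take nonzero $a\in A$ and $w\in M$.
Choose a sequence $g_n\ra1$ of nontrivial elements satisfying
(\ref{kill}) for $w$.  Since $\partial a=0$, they also satisfy
(\ref{kill}) for $aw$.  By (\ref{first}), both $(g_n-1)w$ and
$(g_n-1)(aw)$ have valuation at least $N+2\delta(g_n)$.  On the other
hand, $y^N$ and $y^{N+1}$ are linearly independent over $E^p$.  By
Lemma~\ref{wronski}, after passing to a subsequence, one of them, say
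$w_0$, is such that $v((g_n-1)w_0)-\delta(g_n)$ is bounded.  Now
Lemma~\ref{transport} gives
\begin{equation}
\Psi(aw)=\theta_w(a)\Psi(w)\qquad\text{for some
$\theta_w(a)\in\Et^p$.}
\end{equation}

We finish as in the fundamental theorem of projective geometry.  If
$\Psi w_1$ and $\Psi w_2$ are independent over $\Et^p$, then by
expanding $\Psi(a(w_1+w_2))$ we get
$\theta_{w_1}(a)=\theta_{w_2}(a)$.  Every nonzero vector in $\Lt$ is
independent of at least one of $\Psi w_1$, $\Psi w_2$.  Hence
$\theta_w$ does not depend on $w$.  Call it $\theta_0$, and set
$\theta_0(0)=0$.  The identity $\Psi(aw)=\theta_0(a)\Psi(w)$ shows
that $\theta_0:A\ra\Et$ is a continuous injective ring homomorphism.
Applying $g\in U$ to this identity gives
$\theta_0(ga)=\phi(g)\theta_0(a)$.

Thus $\theta_0$ extends to a continuous equivariant embedding of
$E^p$ in $\Kt$.  Composing with a power of Frobenius we get a
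continuous equivariant embedding $\theta_1:K\ra\Kt$.  Let $s$ be
maximal such that $\theta_1x\in\Kt^{p^s}$.  Then
$\theta(a)=\theta_1(a)^{1/p^s}$ is a separable embedding which
induces $\phi$. \qed \medskip

We now prove Theorem~\ref{main}(a).  Assume $\dim\phi(U)>0$, and let
$\Phi$, $\nu$, $B$ be given by Proposition~\ref{limit}.  The image of
$\Phi$ is infinite, so its kernel is not open.

\begin{case} \label{case1}
Theorem~\ref{main}(a) holds if $p$ is odd.
\end{case}

\proof Apply Proposition~\ref{field} with $L=V_{\nu}$ and
$\Psi=\Phi$. \qed

\begin{case} \label{case2}
Theorem~\ref{main}(a) holds if $p=2$ and $\Phi$ is nonzero on
$K^2\cap x^N\Oc$ for every $N\ge0$.
\end{case}

\proof Apply Proposition~\ref{field} with $L=S_{\nu}^-$, taking
$\Psi$ to be the restriction of $\Phi$ to $K^2\cap\Oc$. \qed

\begin{case} \label{case3}
Theorem~\ref{main}(a) holds if $p=2$ and $\Phi$ vanishes on
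$K^2\cap x^N\Oc$ for some $N\ge0$.
\end{case}

\proof Suppose $\Phi(x^N\Oc)$ spans a one-dimensional space over
$\Kt^{2^j}$.  Then the valuations of its nonzero elements are all
congruent modulo $2^j$.  Counting the image of $\Phi(\Oc)$ modulo
$x^{Bm}$ and using Proposition~\ref{limit}, we get
\begin{equation}
2^m\le q^N\,\qt^{\,Bm/2^j+1}\qquad\text{for all $m\ge1$.}
\end{equation}
Hence $2^j\le B\log_2\qt$, a bound which does not depend on $N$.  Let
$j$ be the largest value which occurs for any $N$.  Fix $N$ divisible
by 4 and so large that this $j$ occurs and $\Phi$ vanishes on
$K^2\cap x^N\Oc$.  Put $\Et=\Kt^{2^j}$, and let $\Lt$ be the $U$-line
spanned over $\Et$ by $\Phi(x^N\Oc)$.

By (\ref{seq1}), $\Phi$ induces a continuous equivariant map
\begin{equation}
\Phi_1:M_1\longrightarrow\Lt,\qquad
M_1=y^{N/2}\Oc_E\subset Q_{\nu},
\end{equation}
whose kernel is not open.  Let $w_0=y^{N/2+1}$, and choose $g_n\ra1$
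with $D(g_n)$ even.  By (\ref{Qfirst}), the vector $(g_n-1)w_0$ has
the odd valuation $N/2+1+D(g_n)$, so it is $C_0$-regular.  If
$w\in M_1\cap K^4$ then $\partial w=0$, and (\ref{Qfirst}) gives
$v((g_n-1)w)\ge v(w)+2D(g_n)$.  By Lemma~\ref{transport}, the span
$\Lt_0$ of $\Phi_1(M_1\cap K^4)$ over $\Et^2$ has dimension at most
one.

The space $\Lt_0$ is stable under $U$.  Since $[\Et:\Et^2]=2$, the
quotient $\Lt/\Lt_0$ is a $U$-line, over $\Et$ if $\Lt_0=0$ and over
$\Et^2$ otherwise.  By (\ref{seq2}), $\Phi_1$ induces a continuous
equivariant map
\begin{equation}
\Phi_2:M_2\longrightarrow\Lt/\Lt_0,\qquad
M_2=y^{N/4}\Oc_E\subset S_{\nu/2}^+.
\end{equation}
If $\ker\Phi_2$ were open then $\Phi(x^{N_1}\Oc)\subset\Lt_0$ for
some $N_1$.  This is impossible if $\Lt_0=0$, because $\ker\Phi$ is
not open.  If $\Lt_0\not=0$ it contradicts the maximality of $j$.  So
$\ker\Phi_2$ is not open.  As $4\mid\nu/2$, we may apply
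Proposition~\ref{field} to $\Phi_2$. \qed \medskip

Cases \ref{case1}, \ref{case2}, and \ref{case3} cover all
possibilities, so the proof of Theorem~\ref{main} is complete.

\end{document}
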